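\documentclass[11pt, a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\sX}{{\sf X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bd}{\bar{d}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\title{On Reachability Mixed Arborescence Packing\\ with Vertex Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Matsuoka--Tanigawa characterized the mixed graphs that have disjoint arborescences each spanning all vertices reachable from its root, and H\"orsch--Szigeti extended their theorem to mixed hypergraphs with a matroid on the roots.
In these theorems every vertex must receive all that can reach it.
We let each vertex prescribe how many arborescences must contain it, and give a characterization and a polynomial-time algorithm under a degree condition on the vertices that ask for less than the maximum.
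The result covers the two problems above as well as the packing theorem of Bang-Jensen--Frank--Jackson.
The problem becomes NP-complete if the degree condition is relaxed by one.
\end{abstract}

\section{Introduction}
By a theorem of Edmonds~\cite{Edmonds}, a directed graph has $k$ arc-disjoint spanning $r$-arborescences exactly when at least $k$ arcs enter each nonempty vertex set avoiding $r$.
Frank~\cite{Frank78} extended this to mixed graphs, thereby including the tree packing theorem of Tutte~\cite{Tutte} and Nash-Williams~\cite{NW}.
Kamiyama--Katoh--Takizawa~\cite{KKT} extended it to arborescences that span only the vertices reachable from their roots.
These two directions meet in the following theorem, which answered a question of Fortier--Kir\'aly--L\'eonard--Szigeti--Talon~\cite{FKLST}.
For a subpartition $\cP$, we write $e_E(\cP)$ for the number of edges of $E$ having exactly one end in some member of $\cP$.

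\begin{Thm}[Matsuoka--Tanigawa~\cite{MT}]\label{ThmMT}
Consider a mixed graph $(V;E,A)$ with roots $r_1,\dots,r_k$, and write $U_i$ for the set of vertices that $r_i$ can reach.
Edge and arc-disjoint $r_i$-mixed arborescences spanning $U_i$ $(i=1,\dots,k)$ exist if and only if
\[
e_E(\{X_1,\dots,X_t\})+\sum_{j=1}^t a_j\ \ge\ \sum_{j=1}^t|\{i\mid X_j\subseteq U_i,\ r_i\notin X_j,\ W_j\cap U_i=\emptyset\}|
\]
whenever $\Gamma$ is a maximal set of vertices lying in the same sets $U_i$, $\{X_1,\dots,X_t\}$ is a subpartition of $\Gamma$, and $W_1,\dots,W_t\subseteq V\sm\Gamma$.
Here $a_j$ is the number of arcs from $V\sm(X_j\cup W_j)$ to $X_j$.
\end{Thm}

Following the work of Durand de Gevigney--Nguyen--Szigeti~\cite{DNS} and Kir\'aly~\cite{Kiraly} on directed graphs, Gao--Yang~\cite{GY} added a matroid on the roots to Theorem~\ref{ThmMT}.
H\"orsch--Szigeti~\cite{HS} then allowed mixed hypergraphs (see also~\cite{Szigeti}).
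To our knowledge, theirs is the most general characterization that extends Theorem~\ref{ThmMT}.

In all of these theorems, each vertex has to receive all roots that can reach it, or a basis of them.
A single poorly connected vertex therefore rules out a packing, even if that vertex is only meant to be a relay.
For directed graphs with one root, the following result avoids this drawback.
Here $\lambda(r,v)$ is the maximum number of arc-disjoint paths from $r$ to $v$.

\begin{Thm}[Bang-Jensen--Frank--Jackson~\cite{BFJ}]\label{ThmBFJ}
Let $r$ be a vertex of a directed graph and $k$ a positive integer.
Suppose that $\lambda(r,v)\ge k$ for every $v\ne r$ whose out-degree exceeds its in-degree.
Then there are $k$ arc-disjoint $r$-arborescences such that each $v\neq r$ lies in $\min\{k,\lambda(r,v)\}$ of them.
\end{Thm}

We prove a common generalization of Theorem~\ref{ThmBFJ} and the reachability theorems above.
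A \emph{mixed hypergraph} $F=(V,\cE)$ has a multiset $\cE$ of \emph{hyperedges} $e\subseteq V$ with $|e|\ge2$, each with a nonempty set $H(e)\subseteq e$ of possible heads.
The hyperedge $e$ can be \emph{used as} any arc $uv$ with $v\in H(e)$ and $u\in e\sm\{v\}$.
Mixed graphs are the case $|e|=2$, and the mixed hypergraphs of~\cite{FKLST,HS} are the case where $|H(e)|=1$ or $H(e)=e$ for each $e$.
An \emph{$r$-mixed arborescence} $T$ is an $r$-arborescence, possibly without arcs, whose arcs are obtained in this way from distinct hyperedges.
Its vertex set is denoted by $V(T)$.
A \emph{packing} is a collection of mixed arborescences no two of which share a hyperedge.

Let $r_1,\dots,r_k\in V$ be roots, not necessarily distinct.
Let $U_i$ be the set of vertices reachable from $r_i$ along arcs as which hyperedges can be used.
(A shortest such path never uses a hyperedge twice.)
Let $M$ be a matroid on $S=\{1,\dots,k\}$ with rank function $\rk$ and closure operator $\cl$, given by a rank oracle.
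Put
\[
S(v):=\{i\mid r_i=v\},\qquad \Phi(v):=\cl(\{i\mid v\in U_i\})\qquad(v\in V).
\]

\noindent\textbf{The Demand Packing Problem}.
Given $F$, $r_1,\dots,r_k$, $M$, and $d\colon V\to\mathbb{Z}_+$, find a packing of $r_i$-mixed arborescences $T_i$ $(i\in S)$ such that, for every $v\in V$, the set $\{i\mid v\in V(T_i)\}$ is independent and has at least $d(v)$ elements.
We call such a packing a \emph{$d$-packing}.

\medskip
We assume throughout that every $S(v)$ is independent and that $d(v)\le\rk\Phi(v)$, as both are clearly necessary.
A vertex $v$ is \emph{saturated} if $d(v)=\rk\Phi(v)$.
The problem solved in~\cite{HS} is the case where all vertices are saturated.

The general problem includes Steiner tree packing, so the unsaturated vertices have to be restricted.
An \emph{atom} is a maximal set of vertices with the same flat $\Phi(v)$.
A hyperedge $e$ is \emph{external} if $H(e)=\{v\}$ for some $v$ and no other vertex of $e$ is in the atom of $v$.
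Let $\deg(v)$ be the number of hyperedges containing $v$, let $\deg^-(v)$ be the number of those with $H(e)=\{v\}$, and let $\varepsilon(v)$ be the number of external ones among the latter.
Our \emph{degree condition} is that
\begin{equation}\label{EqDeg}
2\max\{\deg^-(v),\ d(v)-|S(v)|\}\ \ge\ \deg(v)+\varepsilon(v)
\end{equation}
holds for every unsaturated vertex $v$.
Roughly speaking, at least half of the hyperedges at $v$ are forced to point to $v$, either by their given direction or by the demand of $v$.

Under this condition we characterize the existence of a $d$-packing by inequalities of the same form as in Theorem~\ref{ThmMT}, and we find one in polynomial time (Theorem~\ref{ThmMain}).
The condition is void when all vertices are saturated, and it is implied by the hypothesis of Theorem~\ref{ThmBFJ}.
As far as we know, the result is new already for directed graphs (Corollary~\ref{CorDir}) and for undirected graphs with one root (Corollary~\ref{CorUndir}).
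We also show that the problem is NP-complete if the right side of~\eqref{EqDeg} is lowered by one, or if the term $\varepsilon(v)$ is omitted (Theorem~\ref{ThmHard}).

\section{Splitting off and covering skew-supermodular functions}
For a vector $x$ we write $x(X):=\sum_{v\in X}x(v)$, and for a set-valued map $K$ (such as $S$ or $\Phi$) we write $K(X):=\bigcup_{v\in X}K(v)$.
Note that $X\mapsto\rk K(X)$ is monotone and submodular.
For a demand function $d$, let $\bd(X):=\max_{v\in X}d(v)$ and $\bd(\emptyset):=0$.
Any two sets $X,Y$ satisfy one of the following:
\begin{itemize}
\item[(A)] $\bd(X)+\bd(Y)\le\bd(X\cap Y)+\bd(X\cup Y)$;
\item[(B)] $\bd(X\sm Y)=\bd(X)$, $\bd(Y\sm X)=\bd(Y)$, and $d(v)<\bd(X)$ for all $v\in X\cap Y$.
\end{itemize}
Indeed, (A) holds if $\bd(X\cap Y)\ge\min\{\bd(X),\bd(Y)\}$, and (B) holds otherwise.
Because of (B), our requirement functions are not intersecting supermodular, which is the property used in~\cite{MT,GY,Szigeti}.
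This section prepares the tools that replace it.

A \emph{network} is a loopless directed graph on a vertex set $N$, together with a set $K(v)\subseteq S$ and a number $d(v)\in\mathbb{Z}_+$ for each $v\in N$.
Let $\rho(X)$ and $\delta(X)$ be the numbers of arcs entering and leaving $X$, and let $c(X,Y)$ be the number of arcs between $X$ and $Y$ in either direction.
Define
\[
\sigma(X):=\rho(X)+\rk K(X)-\bd(X)\qquad(X\subseteq N).
\]
The network is \emph{admissible} if $\sigma\ge0$ and $\rho(v)\ge\delta(v)$ for every $v$ with $d(v)<\bd(N)$.
A set $X$ is \emph{tight} if $\sigma(X)=0$, and \emph{critical} if $X$ or $N\sm X$ is tight.
The next two lemmas adapt the splitting-off technique for Eulerian directed graphs, due to Frank~\cite{Frank89} and Jackson~\cite{Jackson}, to the presence of the rank term.

\begin{Lem}\label{LemUnion}
Let $w$ and $z$ be joined by an arc, in either direction, in an admissible network.
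Let $Z$ and $Z'$ contain $w$ and avoid $z$.
If both are tight, then $Z\cup Z'$ is tight.
If both are critical, then $Z\cup Z'$ is critical.
\end{Lem}
\begin{proof}
For $X,Y\subseteq N$, counting the contribution of each arc gives
\begin{align*}
\rho(X)+\rho(Y)&=\rho(X\cap Y)+\rho(X\cup Y)+c(X\sm Y,Y\sm X)\\
&=\rho(X\sm Y)+\rho(Y\sm X)+c(X\cap Y,N\sm(X\cup Y))\\
&\qquad+\sum_{v\in X\cap Y}(\rho(v)-\delta(v)).
\end{align*}
In case (A), the first identity and the submodularity of the rank yield
\begin{equation}\label{EqU1}
\sigma(X)+\sigma(Y)\ge\sigma(X\cap Y)+\sigma(X\cup Y)+c(X\sm Y,Y\sm X).
\end{equation}
In case (B), the sum over $X\cap Y$ is nonnegative, so the second identity and the monotonicity of the rank yield
\begin{equation}\label{EqU2}
\sigma(X)+\sigma(Y)\ge\sigma(X\sm Y)+\sigma(Y\sm X)+c(X\cap Y,N\sm(X\cup Y)).
\end{equation}

Take tight sets $X\in\{Z,N\sm Z\}$ and $Y\in\{Z',N\sm Z'\}$.
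If $(X,Y)$ is $(Z,Z')$ or $(N\sm Z,N\sm Z')$, the arc between $w$ and $z$ excludes~\eqref{EqU2}.
By~\eqref{EqU1}, $X\cup Y$ and $X\cap Y$ are tight.
Thus $Z\cup Z'$ is tight in the first case, and its complement is tight in the second.
Otherwise we may assume $(X,Y)=(Z,N\sm Z')$.
Then the same arc excludes~\eqref{EqU1}, and~\eqref{EqU2} shows that $Y\sm X=N\sm(Z\cup Z')$ is tight.
\end{proof}

\begin{Lem}\label{LemSplit}
Let $zw$ be an arc of an admissible network with $K(z)=\emptyset$, $d(z)=0$, and $\rho(z)\ge\delta(z)$.
Then there is an arc $uz$ such that $\sigma\ge0$ still holds after $uz$ and $zw$ are replaced by $uw$.
\end{Lem}
\begin{proof}
The replacement lowers $\rho(X)$ by one if $X$ or $N\sm X$ contains $u,w$ and avoids $z$, and it leaves $\rho(X)$ unchanged otherwise.
Let $Z$ be the union of all critical sets containing $w$ and avoiding $z$.
It suffices to find an arc $uz$ with $u\notin Z$.

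Suppose there is none.
As $\rho(z)\ge1$, $Z$ is nonempty, and it is critical by Lemma~\ref{LemUnion}.
Adding $z$ to a set $X$, or removing it, changes neither $K(X)$ nor $\bd(X)$.
If $Z$ is tight, then $\rho(Z\cup\{z\})\le\rho(Z)-1$ contradicts $\sigma\ge0$.
If $Y=N\sm Z$ is tight, then so does $\rho(Y\sm\{z\})\le\rho(Y)-\rho(z)+\delta(z)-1<\rho(Y)$.
\end{proof}

Both lemmas are algorithmic by submodular function minimization~\cite[Chapter~45]{Schrijver}.
To test $\sigma\ge0$, we minimize $\rho(X)+\rk K(X)$ over $X\ni v$ and compare the minimum with $d(v)$, for each $v$.
If $\sigma\ge 0$, then some tight set contains $w,y$ and avoids $z$ if and only if, for some $v\ne z$, the minimum over $\{v,w,y\}\subseteq X\subseteq N\sm\{z\}$ equals $d(v)$.

A function $q\colon2^\Gamma\to\mathbb{Z}$ with $q(\emptyset)=0$ is \emph{skew-supermodular} if
\[
q(X)+q(Y)\le\max\{q(X\cap Y)+q(X\cup Y),\ q(X\sm Y)+q(Y\sm X)\}
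\]
for all $X,Y\subseteq\Gamma$.
A vector $y\in\mathbb{Z}_+^\Gamma$ \emph{covers} $q$ if $y(X)\ge q(X)$ for all $X$.
Let $\hat q(Z)$ be the maximum of $\sum_{X\in\cP}q(X)$ over the subpartitions $\cP$ of $Z$, including the empty one.
The following fact goes back to Frank~\cite{Frank92} (see also~\cite{BFJ}).
We include the proof since it shows how to compute $\hat q$.

\begin{Lem}\label{LemHat}
If $q$ is skew-supermodular, then $\hat q$ is supermodular.
Given an upper bound on $q$, each value of $\hat q$ can be computed by polynomially many tests of whether a vector covers $q$.
\end{Lem}
\begin{proof}
Let $Z_1\subseteq Z_2\subseteq\Gamma$.
Start from a vector $y$ all of whose entries exceed $\max q$.
Lower the entries in $Z_1$ one at a time, as far as possible while $y$ remains a cover.
Now each $v\in Z_1$ with $y(v)>0$ lies in a set $X$ with $y(X)=q(X)$, and any such set is contained in $Z_1$.
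Choose a family of such sets whose union contains all these $v$, with $\sum|X|$ minimum.
If two members $X,Y$ intersect, then skew-supermodularity implies that either $X\cup Y$ is such a set, or $X\sm Y$ and $Y\sm X$ are such sets and $y(X\cap Y)=0$.
Both contradict the minimality.
Hence the family is a subpartition, and $y(Z_1)\le\hat q(Z_1)$.
Every cover satisfies $y(Z)\ge\hat q(Z)$ for all $Z$, so $y(Z_1)=\hat q(Z_1)$.
This proves the second claim.

Lowering the entries in $Z_2\sm Z_1$ next, we obtain in the same way $y(Z_2)=\hat q(Z_2)$.
For $Z_1=Z\cap Z'$ and $Z_2=Z\cup Z'$, this gives
$\hat q(Z_1)+\hat q(Z_2)=y(Z)+y(Z')\ge\hat q(Z)+\hat q(Z')$.
\end{proof}

We also use the discrete separation theorem; see~\cite[Chapters~45--47]{Schrijver} for its algorithmic part.

\begin{Thm}[Frank~\cite{Frank82}]\label{ThmSep}
Let $f,b\colon2^\Gamma\to\mathbb{Z}$ be supermodular and submodular, respectively, with $f(\emptyset)=b(\emptyset)=0$.
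If $f\le b$, then some $x\in\mathbb{Z}^\Gamma$ satisfies $f(Z)\le x(Z)\le b(Z)$ for all $Z\subseteq\Gamma$.
Given value oracles, one can test $f\le b$ and find $x$ in polynomial time.
\end{Thm}

\section{Characterization and Algorithm}
As in~\cite{MT}, we orient each atom separately and then solve a directed problem.
Section~\ref{SecOrient} finds the orientation.
The remaining directed problem is not covered by the earlier packing theorems, and Section~\ref{SecGame} solves it by means of a game.
The characterization is given in Section~\ref{SecChar}, and the hardness results in Section~\ref{SecHard}.

\subsection{Reduction to a problem in a directed hypergraph}\label{SecOrient}
If $u\in e$ and $v\in H(e)$, then $\Phi(u)\subseteq\Phi(v)$.
In particular, $H(e)$ lies in one atom.
For an atom $\Gamma$, let
\[
\cE_\Gamma:=\{e\in\cE\mid H(e)\subseteq\Gamma\},\qquad\Gamma^-:=\{u\in V\mid\Phi(u)\subsetneq\Phi(\Gamma)\}.
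\]
The sets $\cE_\Gamma$ partition $\cE$, and $e\subseteq\Gamma\cup\Gamma^-$ for each $e\in\cE_\Gamma$.

A \emph{bi-set} is a pair $\sX=(\sX_O,\sX_I)$ with $\sX_I\subseteq\sX_O\subseteq V$.
Define
\begin{align*}
\cF_\Gamma&:=\{\sX\mid\emptyset\ne\sX_I\subseteq\Gamma,\ \sX_O\sm\sX_I\subseteq\Gamma^-\},\\
p(\sX)&:=\bd(\sX_I)-\rk\bigl(S(\sX_I)\cup\Phi(\sX_O\sm\sX_I)\bigr)\qquad(\sX\in\cF_\Gamma).
\end{align*}
A \emph{bi-set subpartition} of $\Gamma$ is a family $\cP\subseteq\cF_\Gamma$ whose members have pairwise disjoint inner sets $\sX_I$.
A hyperedge $e$ \emph{enters} $\sX$ if $H(e)\cap\sX_I\ne\emptyset$ and $e\not\subseteq\sX_O$.
Let $e_F(\cP)$ be the number of hyperedges entering at least one member of $\cP$.
The condition in our characterization is
\begin{equation}\label{EqMain}
e_F(\cP)\ge\sum_{\sX\in\cP}p(\sX)\quad\text{for every bi-set subpartition $\cP$ of every atom.}
\end{equation}

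An \emph{orientation} $\vec F$ of $F$ replaces each $H(e)$ by a single head $h(e)\in H(e)$.
We write $\deg^-_{\vec F}(v)$ for the number of hyperedges with head $v$, and $\rho_{\vec F}(\sX)$ for the number of hyperedges entering $\sX$ in $\vec F$.
The flats $\Phi(v)$, the atoms, $p$, and $\varepsilon$ always refer to $F$.

\begin{Lem}\label{LemOrient}
Assume the degree condition.
If~\eqref{EqMain} holds, then $F$ has an orientation $\vec F$ such that
\begin{align}
\rho_{\vec F}(\sX)&\ge p(\sX)&&\text{for every atom $\Gamma$ and $\sX\in\cF_\Gamma$},\label{EqCut}\\
2\deg^-_{\vec F}(v)&\ge\deg(v)+\varepsilon(v)&&\text{for every unsaturated $v$}.\label{EqBal}
\end{align}
In polynomial time, one can find such an orientation or conclude that~\eqref{EqMain} fails.
\end{Lem}
\begin{proof}
Fix an atom $\Gamma$; we orient $\cE_\Gamma$.
Let $\iota(Y)$ be the number of hyperedges of $\cE_\Gamma$ contained in $Y\subseteq V$.
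For $v\in\Gamma$ and $X\subseteq\Gamma$, put
\begin{align*}
m(v)&:=\max\{\deg^-(v),\ d(v)-|S(v)|\},\\
g(X)&:=\max_{W\subseteq\Gamma^-}\bigl(\iota(X\cup W)-\rk(S(X)\cup\Phi(W))\bigr),\\
q(X)&:=\bd(X)+g(X)-m(X),\\
b(X)&:=|\{e\in\cE_\Gamma\mid H(e)\cap X\ne\emptyset\}|.
\end{align*}
Then $q(\emptyset)=b(\emptyset)=0$, and $b$ is submodular.

We claim that $q$ is skew-supermodular.
Let $X,Y\subseteq\Gamma$, and let $W,W'$ attain $g(X),g(Y)$.
The expression maximized in $g$ is supermodular in $X\cup W$.
Using $W\cap W'$ and $W\cup W'$, we get $g(X)+g(Y)\le g(X\cap Y)+g(X\cup Y)$, which settles case (A).
In case (B), all vertices of $X\cap Y$ are unsaturated.
Consider
\[
\Delta:=\bigl(\iota(X\cup W)-\iota((X\sm Y)\cup W)\bigr)+\bigl(\iota(Y\cup W')-\iota((Y\sm X)\cup W')\bigr).
\]
A hyperedge $e$ counted in $\Delta$ meets $X\cap Y$.
If it is counted twice, then $e\cap\Gamma\subseteq X\cap Y$, so $e$ either has two vertices in $X\cap Y$ or is external with its head in $X\cap Y$.
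Hence, by~\eqref{EqDeg},
\[
\Delta\le\sum_{v\in X\cap Y}(\deg(v)+\varepsilon(v))\le2m(X\cap Y).
\]
The rank is monotone, so $g(X)+g(Y)\le g(X\sm Y)+g(Y\sm X)+\Delta$.
With (B), this gives $q(X)+q(Y)\le q(X\sm Y)+q(Y\sm X)$, proving the claim.

By Lemma~\ref{LemHat}, $f(Z):=\hat q(Z)+m(Z)$ is supermodular.
We show that~\eqref{EqMain} implies $f(Z)\le b(Z)$ for every $Z\subseteq\Gamma$.
Let $\{X_1,\dots,X_t\}$ attain $\hat q(Z)$, and let $W_j$ attain $g(X_j)$.
Let $\cP$ consist of the bi-sets $(X_j\cup W_j,X_j)$, together with $(\{v\},\{v\})$ for each $v\in Z\sm\bigcup_jX_j$ with $m(v)=d(v)-|S(v)|$.
Let $Z'$ be the set of vertices of $Z$ that lie in no inner set of $\cP$.
Since $\rk S(v)=|S(v)|$ and $\iota(\{v\})=0$,
\begin{align*}
f(Z)&=\sum_{\sX\in\cP}\bigl(p(\sX)+\iota(\sX_O)\bigr)+\sum_{v\in Z'}\deg^-(v)\\
&\le e_F(\cP)+\sum_{\sX\in\cP}\iota(\sX_O)+\sum_{v\in Z'}\deg^-(v)&&(\text{by }\eqref{EqMain}).
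\end{align*}
A hyperedge counted in $\iota(\sX_O)$ has $H(e)\subseteq\sX_I$ and does not enter $\sX$, while one counted in the last sum has $H(e)\subseteq Z'$.
So no hyperedge is counted twice on the right side.
Each counted hyperedge has a possible head in $Z$, and therefore $f(Z)\le b(Z)$.

Take $x$ from Theorem~\ref{ThmSep}.
Then $x(v)\ge m(v)\ge0$, and $\bd(X)+g(X)\le x(X)\le b(X)$ for all $X\subseteq\Gamma$.
By the upper bound and Hall's theorem, we can assign to each $v\in\Gamma$ exactly $x(v)$ hyperedges with $v\in H(e)$, no hyperedge being assigned twice.
Make $v$ their head, and orient the rest of $\cE_\Gamma$ arbitrarily.
Now~\eqref{EqBal} follows from $x(v)\ge m(v)$ and~\eqref{EqDeg}.
For $\sX\in\cF_\Gamma$ we have
\[
\rho_{\vec F}(\sX)\ge x(\sX_I)-\iota(\sX_O)\ge\bd(\sX_I)+g(\sX_I)-\iota(\sX_O)\ge p(\sX),
\]
which is~\eqref{EqCut}.

Finally, $q\le k+|\cE|$, and $y$ covers $q$ if and only if, for each $v\in\Gamma$, the minimum of
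$y(X)+m(X)-\iota(X\cup W)+\rk(S(X)\cup\Phi(W))$
over $v\in X\subseteq\Gamma$ and $W\subseteq\Gamma^-$ is at least $d(v)$.
This is a submodular minimization problem.
Thus $f$ can be evaluated in polynomial time by Lemma~\ref{LemHat}, and the last claim follows from Theorem~\ref{ThmSep} and bipartite matching.
\end{proof}

\subsection{Reduction to a game on a directed graph}\label{SecGame}
A known way to prove Theorem~\ref{ThmBFJ} is to split off a vertex $z$ of smallest demand, pack by induction, and put $z$ back (see Post--Swamy~\cite{PS}).
With a matroid, the last step breaks down.
The arborescences passing through $z$ may have dependent roots, and exchanging one of them affects the vertices after $z$.
We therefore prove a stronger statement, in which we never choose the element that an arc carries, but only a flat that it must avoid.

A \emph{position} consists of a directed graph $D=(V,A)$, with loops and parallel arcs allowed, and the following data.
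Each vertex $v$ has a flat $\Phi(v)$ of $M$, a set $K(v)\subseteq\Phi(v)$, and an integer $d(v)$ with $0\le d(v)\le\rk\Phi(v)$.
Each arc $a=uv$ satisfies $\Phi(u)\subseteq\Phi(v)$ and has a \emph{label} $L(a)\subseteq\Phi(v)$.
Here $\Phi$ need not come from reachability.
Atoms and saturated vertices are defined from $\Phi$ as before.

The game is played by Builder and Adversary.
In a \emph{move} $(a,Q)$, Builder names an arc $a=uv$ that has not been played and a flat $Q$ such that
\[
K(v)\subseteq Q\quad\text{and}\quad K(u)\cup L(a)\not\subseteq Q.
\]
Adversary then adds to $K(v)$ an arbitrary element of $\Phi(v)\sm Q$, which need not lie in $K(u)\cup L(a)$.
Thus \emph{every move raises $\rk K(v)$ by one}.
Builder \emph{wins} if she reaches $\rk K(v)\ge d(v)$ for all $v$.

For each atom $\Gamma$ we define a network $D_\Gamma$, similar to the auxiliary graphs of~\cite{MT,HS}.
It contains the vertices of $\Gamma$ with their values of $K$ and $d$.
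For each arc $a=uv$ with an end in $\Gamma$, it has a further vertex $t_a$ with $d(t_a)=0$, and
\begin{itemize}
\item if $u,v\in\Gamma$: the arcs $ut_a$ and $t_av$, with $K(t_a)=L(a)$;
\item if $v\notin\Gamma$: the arc $ut_a$, with $K(t_a)=L(a)$;
\item if $u\notin\Gamma$: the arcs $vt_a$ and $t_av$, with $K(t_a)=L(a)\cup\Phi(u)$.
\end{itemize}
A position is \emph{good} if, in every $D_\Gamma$, we have $\sigma\ge0$ and $\rho(v)\ge\delta(v)$ for each unsaturated $v\in\Gamma$.
In that case every $D_\Gamma$ is admissible, because $\rho(t_a)\ge\delta(t_a)$ and a saturated vertex has the largest demand in its atom.

\begin{Lem}\label{LemGame}
From every good position, Builder has a winning strategy that can be carried out in polynomial time.
\end{Lem}
\begin{proof}
We use induction on $|V|+|A|$, the case $V=\emptyset$ being trivial.
Let $\Gamma$ be an atom with $\Phi(\Gamma)$ inclusionwise minimal, so that no arc of $D$ enters $\Gamma$.
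Below, $\rho$, $\delta$, and $\sigma$ refer to $D_\Gamma$.

\medskip\noindent
\textbf{Case 1}: there is a loop $a$ at some $z\in\Gamma$.
Deleting $a$ preserves $\rho(z)-\delta(z)$.
For $X\not\ni t_a$, it lowers $\sigma(X)$ by one if $z\in X$ and leaves it unchanged otherwise.
Call $X$ \emph{dangerous} if it is tight, contains $z$, and avoids $t_a$.
If no set is dangerous, we delete $a$ and apply induction.

Otherwise, the union $X^*$ of all dangerous sets is dangerous by Lemma~\ref{LemUnion}.
Let $Q:=\cl K(X^*)\supseteq K(z)$.
Since $\rho(X^*\cup\{t_a\})=\rho(X^*)-1$ and $\sigma\ge0$, we have $L(a)\not\subseteq Q$.
Builder plays $(a,Q)$.
Whatever Adversary answers, $\rk K(X)$ grows by one for every dangerous $X$, as $K(X)\subseteq Q$.
The networks of the other atoms do not change.
So the new position without $a$ is good, and induction applies.

\medskip\noindent
\textbf{Case 2}: $\Gamma\ne V$ and all vertices of $\Gamma$ are saturated.
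The position induced on $\Gamma$ is good, because its network arises from $D_\Gamma$ by deleting vertices of out-degree zero.
Builder wins it by induction, after which $\cl K(u)=\Phi(u)$ for all $u\in\Gamma$.

Now delete $\Gamma$, and replace each arc $a=uv$ leaving $\Gamma$ by a loop at $v$ with label $L(a)\cup\Phi(u)$.
The networks of the other atoms do not change, so Builder wins this position by induction.
If $Q$ is a legal flat for the new loop, then $L(a)\cup\Phi(u)\not\subseteq Q$, and hence $L(a)\cup K(u)\not\subseteq Q$.
Thus $(a,Q)$ is legal in $D$, and she can follow the same strategy there.

\medskip\noindent
\textbf{Case 3}: neither of the above holds.
There is a vertex $z$ of smallest demand in $\Gamma$ with $\rho(z)\ge\delta(z)$.
Indeed, if $\Gamma$ has an unsaturated vertex, then any vertex of smallest demand will do.
Otherwise $\Gamma=V$, all demands are equal, and $\sum_{v\in V}(\rho(v)-\delta(v))=0$.
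Let $K_0$, $d_0$, and $\rho_0$ be the present values of $K(z)$, $d(z)$, and $\rho(z)$.
In $D$, exactly $\rho_0$ arcs have head $z$, and all of them have their tails in $\Gamma\sm\{z\}$.
From $\sigma(\{z\})\ge0$ we get
\begin{equation}\label{EqZ}
\rho_0+\rk K_0\ge d_0.
\end{equation}
We remove $z$ in three steps, each of which keeps the position good.

First, add $K_0$ to the label of every arc leaving $z$, and set $K(z):=\emptyset$ and $d(z):=0$.
The networks of the other atoms do not change, since $K_0\subseteq\Phi(z)$.
The value $\sigma(X)$ does not decrease if $z\notin X$, or if $X$ contains $t_a$ for some arc $a$ leaving $z$.
For any other $X$, no arc goes from $z$ to $X\sm\{z\}$, so the new values satisfy $\sigma(X)\ge\sigma(X\sm\{z\})\ge0$.

Second, as long as some arc $a'=zv$ leaves $z$, apply Lemma~\ref{LemSplit} to the arc $zt_{a'}$ of $D_\Gamma$.
It returns an arc $t_az$, where $a=uz$ and $u\in\Gamma\sm\{z\}$.
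In $D$, replace $a$ and $a'$ by an arc $a''=uv$ whose label is the union of their labels.
The new $D_\Gamma$ is obtained from the network given by Lemma~\ref{LemSplit} by contracting $t_at_{a'}$ to $t_{a''}$.
Contraction only restricts the sets under consideration, so $\sigma\ge0$.
The difference $\rho-\delta$ is unchanged at every vertex of $\Gamma$.
The other networks do not change, since $L(a)\subseteq\Phi(z)=\Phi(u)$.

Third, when no arc leaves $z$, delete $z$ and the arcs still entering it.
In $D_\Gamma$ this deletes a vertex set that no arc leaves.
So $\sigma$ is unchanged on the remaining sets, and no remaining vertex loses an entering arc.

By induction, Builder wins the resulting position $D'$.
She copies this strategy in the original position, keeping $K(v)$ the same in both games for all $v\ne z$.
A move on an arc common to both is copied as it is.
Suppose that the strategy calls for $(a'',Q)$, where $a''=uv$ replaced $a=uz$ and $a'=zv$.
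In terms of the original labels,
\[
K(v)\subseteq Q\quad\text{and}\quad K(u)\cup L(a)\cup K_0\cup L(a')\not\subseteq Q.
\]
Consider the current set $K(z)\supseteq K_0$ of the original game.
If $K(z)\cup L(a')\subseteq Q$, then $(a,Q)$ is legal, and Builder plays it, after which $K(z)\not\subseteq Q$.
In either case $(a',Q)$ is now legal.
She plays it and passes Adversary's answer to the game on $D'$.

When the game on $D'$ has been won, $\rk K(u)\ge d(u)$ for all $u\ne z$.
Every arc into $z$ played so far has raised $\rk K(z)$ by one.
So if $\rk K(z)<d_0$, then by~\eqref{EqZ} some arc $a=uz$ has not been played.
By the choice of $z$ we have $\rk K(u)\ge d(u)\ge d_0>\rk K(z)$, and hence $(a,\cl K(z))$ is legal.
Builder makes such moves until $\rk K(z)\ge d_0$, and wins.

\medskip
Each recursive call passes to one smaller position, or to two nonempty positions whose sizes add up to the present size.
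So there are $O(|V|+|A|)$ calls.
Each of them translates at most $|A|$ moves, and its remaining work is polynomial by the remark after Lemma~\ref{LemSplit}.
\end{proof}

We return to the mixed hypergraph $F$.

\begin{Lem}\label{LemPack}
If an orientation $\vec F$ satisfies~\eqref{EqCut} and~\eqref{EqBal}, then $F$ has a $d$-packing, which can be computed from $\vec F$ in polynomial time.
\end{Lem}
\begin{proof}
We build a position in which all labels are empty.
Each $v\in V$ keeps $\Phi(v)$ and $d(v)$, and gets $K(v):=S(v)$.
For each hyperedge $e$, add a vertex $w_e$ with $\Phi(w_e):=\Phi(h(e))$, $K(w_e):=\emptyset$, and $d(w_e):=0$.
Add the arc $w_eh(e)$ and the arcs $uw_e$ for $u\in e\sm\{h(e)\}$.
If $e$ is external, add also the arc $h(e)w_e$.

We check that this position is good.
Its atoms are the sets $\Gamma'=\Gamma\cup\{w_e\mid e\in\cE_\Gamma\}$, where $\Gamma$ is an atom of $F$.
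An arc coming from another atom contributes equally to the in-degree and the out-degree of its head in $D_{\Gamma'}$.
Apart from such arcs, $w_e$ has one leaving arc and at least one entering arc.
A vertex $v\in\Gamma$ has in-degree $\deg^-_{\vec F}(v)$ and out-degree $\deg(v)-\deg^-_{\vec F}(v)+\varepsilon(v)$.
So the degree requirement follows from~\eqref{EqBal}.

Let $X$ be a vertex set of $D_{\Gamma'}$.
If $X\cap\Gamma=\emptyset$, then $\bd(X)=0$ and $\sigma(X)\ge0$.
Otherwise, define $\sX\in\cF_\Gamma$ by
\[
\sX_I:=X\cap\Gamma,\qquad\sX_O:=\sX_I\cup\{u\in\Gamma^-\mid\Phi(u)\subseteq K(X)\}.
\]
Then $p(\sX)\ge\bd(X)-\rk K(X)$.
For each hyperedge $e$ entering $\sX$ in $\vec F$, choose $u\in e\sm\sX_O$ and let $a=uw_e$.
If $u\in\Gamma$, then $u\notin X$.
If $u\in\Gamma^-$, then $K(t_a)=\Phi(u)\not\subseteq K(X)$, so $t_a\notin X$.
Accordingly, the path $u,t_a,w_e,t_{w_eh(e)},h(e)$ or the path $t_a,w_e,t_{w_eh(e)},h(e)$ contains an arc entering $X$.
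These paths are arc-disjoint for distinct $e$.
Hence $\rho(X)\ge\rho_{\vec F}(\sX)\ge p(\sX)$, and $\sigma(X)\ge0$.

Let Builder follow the strategy of Lemma~\ref{LemGame}.
As the labels are empty, we can let Adversary answer every move $(uv,Q)$ with an element of $K(u)\sm Q$.
Start with $T_i$ consisting of $r_i$ alone.
Suppose that an arc $w_ev$ is played with answer $i$.
Then $w_e$ received $i$ earlier from some $u\in e$, and $u\ne v$ because $i$ is new to $v$.
We add $e$ to $T_i$, used as the arc $uv$.
This attaches $v$ to $T_i$ as a new leaf, and maintains $V(T_i)=\{v\in V\mid i\in K(v)\}$.
Since only one arc leaves $w_e$, each hyperedge is used at most once.
Each $K(v)$ starts independent and gains rank with every new element, so it stays independent.
At the end $|K(v)|\ge d(v)$, and thus $T_1,\dots,T_k$ form a $d$-packing.
\end{proof}

The two reductions combine into the following algorithm for instances satisfying the degree condition.

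\medskip
\noindent\textbf{Algorithm} \textsc{Demand Packing}
\begin{description}
\item[Step 1] Compute the flats $\Phi(v)$ and the atoms of $F$.
\item[Step 2] Look for an orientation $\vec F$ by Lemma~\ref{LemOrient}. If~\eqref{EqMain} is found to fail, report that there is no $d$-packing.
\item[Step 3] Build the position of Lemma~\ref{LemPack} from $\vec F$.
\item[Step 4] Run the strategy of Lemma~\ref{LemGame}, answering each move with an element held by the tail of the arc, and output the resulting arborescences.
\end{description}

\subsection{Characterization}\label{SecChar}
We can now prove the main theorem.

\begin{Thm}\label{ThmMain}
Let $(F,r_1,\dots,r_k,M,d)$ be an instance of the demand packing problem in which every unsaturated vertex satisfies~\eqref{EqDeg}.
Then a $d$-packing exists if and only if
\[
e_F(\cP)\ \ge\ \sum_{\sX\in\cP}\Bigl(\max_{v\in\sX_I}d(v)-\rk\bigl(S(\sX_I)\cup\Phi(\sX_O\sm\sX_I)\bigr)\Bigr)
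\]
for every bi-set subpartition $\cP$ of every atom.
In polynomial time, one can find a $d$-packing or decide that none exists.
\end{Thm}
\begin{proof}
Let $T_1,\dots,T_k$ be a $d$-packing, and let $\sX\in\cP$.
Choose $v\in\sX_I$ of largest demand, and put $Q:=\cl(S(\sX_I)\cup\Phi(\sX_O\sm\sX_I))$.
The independent set $\{i\mid v\in V(T_i)\}$ has at least $d(v)-\rk Q=p(\sX)$ elements outside $Q$.
For each such $i$, we have $r_i\notin\sX_I$ and $U_i\cap(\sX_O\sm\sX_I)=\emptyset$.
So the path of $T_i$ from $r_i$ to $v$ has an arc from $V\sm\sX_O$ to $\sX_I$, and the corresponding hyperedge enters $\sX$.
Each hyperedge is used as at most one arc, and the inner sets are disjoint.
Hence the hyperedges found for different pairs $(\sX,i)$ are distinct, which proves necessity.

Sufficiency follows from Lemmas~\ref{LemOrient} and~\ref{LemPack}.
Together with necessity, they also show that the algorithm is correct and runs in polynomial time.
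\end{proof}

If all vertices are saturated, Theorem~\ref{ThmMain} has no degree hypothesis and characterizes the packings studied by H\"orsch--Szigeti~\cite{HS}.
If moreover $F$ is a mixed graph and $M$ is free, then $p(\sX)$ is the summand in Theorem~\ref{ThmMT} for $X_j=\sX_I$ and $W_j=\sX_O\sm\sX_I$.
No arc goes from $W_j\sm\Gamma^-$ to $\Gamma$, so removing these vertices from $W_j$ only strengthens the inequality there.
We thus recover Theorem~\ref{ThmMT}.

In a directed graph, all vertices can be served optimally at the same time.
Let $\lambda_M(v)$ be the largest size of an independent set $I$ for which there are arc-disjoint paths, possibly of length zero, from $r_i$ to $v$ $(i\in I)$.

\begin{Cor}\label{CorDir}
Let $F$ be a directed graph.
Suppose that, for every $v$ with $\lambda_M(v)<\rk\Phi(v)$, the number of arcs entering $v$ from its own atom is at least the out-degree of $v$.
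Then there are arc-disjoint $r_i$-arborescences $T_i$ $(i\in S)$ such that $\{i\mid v\in V(T_i)\}$ is an independent set of size $\lambda_M(v)$ for every $v$.
\end{Cor}
\begin{proof}
Take $d=\lambda_M$.
For unsaturated $v$, the hypothesis reads $\deg^-(v)-\varepsilon(v)\ge\deg(v)-\deg^-(v)$, which implies~\eqref{EqDeg}.
The necessity argument above, applied to the paths defining $\lambda_M(v)$, shows that at least $p(\sX)$ arcs enter each $\sX\in\cF_\Gamma$.
An arc enters at most one member of a bi-set subpartition, so~\eqref{EqMain} holds and a $d$-packing exists.
By definition, it cannot give $v$ more than $\lambda_M(v)$ elements.
\end{proof}

Theorem~\ref{ThmBFJ} is the case where $M$ is free and $r_1=\dots=r_k=r$.
Indeed, no arc enters the set of vertices unreachable from $r$, and by the hypothesis on degrees no arc leaves it, so there are no arcs between distinct atoms.

For undirected graphs we obtain the following statement.
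For $d\equiv k$ it is the Tutte--Nash-Williams theorem.

\begin{Cor}\label{CorUndir}
Let $G=(V,E)$ be a connected graph, $r\in V$, and $d\colon V\sm\{r\}\to\mathbb{Z}_+$ with $\min\{k,\deg(v)/2\}\le d(v)\le k$ for all $v\neq r$.
There are $k$ edge-disjoint trees containing $r$ such that each $v\ne r$ lies in at least $d(v)$ of them if and only if
\[
e_E(\cP)\ge\sum_{X\in\cP}\max_{v\in X}d(v)
\]
for every subpartition $\cP$ of $V\sm\{r\}$.
\end{Cor}
\begin{proof}
Apply Theorem~\ref{ThmMain} with the free matroid, $r_1=\dots=r_k=r$, and $d(r)=k$.
The only atom is $V$, so $\varepsilon\equiv0$ and the degree condition holds.
All bi-sets in $\cF_V$ have the form $(X,X)$.
A member with $r\in X$ has $p=0$ and can be omitted.
\end{proof}

\subsection{Sharpness of the degree condition}\label{SecHard}
Neither term of the maximum in~\eqref{EqDeg} admits a slack of one, and $\varepsilon(v)$ cannot be dropped.
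The reductions are of a kind that is standard for Steiner tree packing.

\begin{Thm}\label{ThmHard}
Let $M$ be free.
Deciding whether a $d$-packing exists is NP-complete in each of the following classes, where the inequality is assumed for every unsaturated $v$:
\begin{itemize}
\item[(a)] directed graphs with $k=2$ and $2\deg^-(v)\ge\deg(v)+\varepsilon(v)-1$;
\item[(b)] directed graphs with $k=3$ and $2\deg^-(v)\ge\deg(v)$;
\item[(c)] undirected graphs with $k=2$ and $2(d(v)-|S(v)|)\ge\deg(v)+\varepsilon(v)-1$.
\end{itemize}
\end{Thm}
\begin{proof}
Membership in NP is clear.

(a) Given a family $\mathcal{C}$ of nonempty sets, it is NP-complete to decide whether the elements can be $2$-colored so that no member is monochromatic~\cite[Problem~SP4]{GJ}.
Let $r_1=r_2=r$.
For each element $x$, take a directed path $P_x$ that starts at $r$ and has one new vertex $v_{x,C}$ for each $C\in\mathcal{C}$ containing $x$.
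For each $C$, add a vertex $v_C$ and the arcs $v_{x,C}v_C$ $(x\in C)$.
Give demand $2$ to $r$ and to all $v_C$, and demand $0$ to the other vertices.
There is one atom, and each unsaturated vertex has in-degree one and out-degree at most two.
Only one arc enters $P_x-r$, so at most one arborescence meets it.
Coloring $x$ by that arborescence (arbitrarily if there is none) turns a $d$-packing into a required coloring.
Conversely, given a coloring, let $T_i$ consist of the paths $P_x$ of color $i$ and one arc from these paths into each $v_C$.

(b) To the graph in (a), add a root $r_3$ of demand $1$ with an arc to every old vertex except $r$, and raise each $d(v_C)$ to $3$.
The unsaturated vertices now have in-degree two and out-degree at most two.
The new arcs can be taken as $T_3$ and cannot be used by $T_1$ or $T_2$, so the answer does not change.

(c) Kaski~\cite{Kaski} showed that it is NP-complete to decide whether a connected graph has two edge-disjoint trees that both contain a given set of terminals.
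Replace each non-terminal vertex, say of degree $t$, by two paths $x_1\cdots x_t$ and $y_1\cdots y_t$ and by vertices $z_1,\dots,z_t$.
Here $z_j$ is adjacent to $x_j$ and $y_j$ and takes over the $j$th edge at the old vertex.
This preserves the answer, since each tree can use one of the two paths, and conversely the new subgraphs can be contracted.
Let $r_1=r_2$ be a terminal, and give demand $2$ to the terminals and demand $1$ to the other vertices, whose degrees are at most three.
The graph is connected, so vertices missed by both trees can be attached one at a time.
Hence a $d$-packing exists if and only if the two trees do.
\end{proof}

\section{Concluding Remarks}
When all vertices are saturated, a packing of minimum weight can be found in polynomial time~\cite{MT,HS}.
This part of the theory does not extend to demands unless $\mathrm{P}=\mathrm{NP}$.
A connected symmetric directed graph with $k=1$ satisfies the degree condition for every $d\colon V\to\{0,1\}$, and its weighted problem contains the Steiner tree problem.

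There are other refinements of arborescence packing that Theorem~\ref{ThmMain} does not include, such as bounds on the number of roots used~\cite{HPS,Szigeti} and augmentation~\cite{HoSz}.
We do not know whether they can be combined with vertex demands.

\end{document}
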